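\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ii}{\mathbf{i}}

\title{Supersymmetric $\AdS_3$ backgrounds and monopole defects\\ in the D4-D8 brane system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the supersymmetric $\AdS_3$ solutions of minimal $d=6$ $F(4)$ gauged supergravity. The scalar, the 2-form and the $\mathrm{SU}(2)$ vectors are all kept, and no symmetry of the internal 3-manifold is assumed. Apart from $\AdS_3\times H^3$, which is the only compact vacuum, every solution is locally generated by a flow of two-dimensional geometries depending on four free functions. The half-BPS solutions are exactly those without vectors, and among them only $\AdS_6$ is both regular and conformally flat at the boundary. The vectors remove this obstruction. We prove that smooth, asymptotically locally $\AdS_6$ monopoles on $\AdS_3\times\mathbb R^3$ exist for every radius of the boundary 2-sphere and every non-negative magnetic charge below the Wu-Yang value. They include a one-parameter family of $\mathcal N=(1,0)$ surface defects of the D4-D8 $\mathrm{SCFT}_5$ in flat space.
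\end{abstract}

\section{Introduction}

Five-dimensional SCFTs are strongly coupled, and much of what is known about their extended operators comes from branes and holography. A conformal defect is described in the bulk by a lower-dimensional AdS space, warped so that the vacuum of the ambient theory is recovered asymptotically \cite{KR}. On the boundary it may be accompanied by couplings that depend on the distance from the defect \cite{CFKS}. For a surface defect in five dimensions the relevant geometry is
\begin{equation}\label{ansatz}
ds_6^2=e^{2U}ds^2_{\AdS_3}+ds^2_{M_3}\,.
\end{equation}

The D4-D8 system is the simplest setting for this problem. Its fixed point \cite{Seiberg} is dual to a warped $\AdS_6\times S^4$ vacuum of massive IIA \cite{BO}, around which the theory truncates consistently to Romans' $F(4)$ supergravity \cite{Romans,CLP}. Dibitetto and Petri \cite{DP} found three half-BPS solutions of the form \eqref{ansatz} supported by the 2-form, and related one of them to D2-NS5-D6 defect branes. That picture was developed in \cite{FLP} and extended to matter-coupled supergravity in \cite{Karndumri}. Following the line defects of \cite{CG}, Faedo, Petri and Segati \cite{FPS} recently obtained a family of smooth $\AdS_3\times S^2$ flows and computed its one-point functions. All these solutions have cohomogeneity one and vanishing R-symmetry vectors. The smooth ones have a conical singularity in the boundary metric at the position of the defect.

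General supersymmetry conditions for Romans' theory have been studied in Euclidean signature, for Abelian vectors \cite{AFGRS} and for vanishing 2-form \cite{MG}. The $\AdS_3$ solutions of the $\mathrm U(1)$ sector of minimal $d=7$ supergravity were classified in \cite{CMM}. The combination $y=e^UX$ of warp factor and scalar, which we use as a coordinate, has close analogues in \cite{AFGRS,CMM}.

In this paper we treat \eqref{ansatz} in full generality. We show that a supersymmetric solution is locally either the known $\AdS_3\times H^3$ vacuum \cite{NPST,Naka} or is given by the flow \eqref{flow}, and that this flow implies all the field equations. We then determine the amount of supersymmetry of every solution, integrate the half-BPS sector, and show that there is no other compact vacuum. It follows that the conical singularity cannot be removed from any regular half-BPS defect of this theory.

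Our second main result is that it can be removed with less supersymmetry. The flow admits non-Abelian monopoles, in the spirit of the four-dimensional soliton of \cite{CV}. We prove their global existence with prescribed boundary data, without any smallness assumption. To our knowledge they give the first smooth duals of supersymmetric surface defects in flat space within this theory.

\section{The Supergravity Setup}

\subsection{Romans' Theory and its Massive IIA Origin}

The bosonic fields are the metric, a scalar $X=e^\varphi$, a massive 2-form $B$ with $H=dB$, and $\mathrm{SU}(2)$ vectors with $F^i=dA^i-\frac12\epsilon^{ijk}A^j\wedge A^k$. The Abelian vector is absorbed into $B$. We use eqs.~(2.1)--(2.4) of \cite{AFGRS}, continued to Lorentzian signature. The metric and $B$ are rescaled by $2/9$, so that the supersymmetric $\AdS_6$ vacuum at $X=1$ has unit radius. Up to Chern-Simons terms,
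\begin{equation}
\mathcal L=R-X^{-6}+12X^{-2}+9X^2-4(\partial\varphi)^2-\frac{X^4}{12}H_{MNP}^2-\frac{B_{MN}^2}{2X^2}-\frac{(F^i_{MN})^2}{18X^2}\,.
\end{equation}
Let $\mathsf T^i$ be the Pauli matrices of $\mathrm{SU}(2)_R$, let $D=\nabla+\frac i2A^i\mathsf T^i$, and set $Q=X-X^{-3}$. The Killing spinor equations are
\begin{equation}\label{KSE}
\begin{split}
D_M\epsilon={}&\frac i8(3X+X^{-3})\Gamma_M\Gamma_7\epsilon-\frac{X^2}{48}H_{NPR}\Gamma^{NPR}\Gamma_M\Gamma_7\epsilon\\
&-\frac1{48X}(\Gamma_M{}^{NP}-6\delta_M^N\Gamma^P)(3iB_{NP}-F^i_{NP}\Gamma_7\mathsf T^i)\epsilon\,,\\
0={}&\Big[-i\Gamma^M\partial_M\varphi+\frac34Q\Gamma_7+\frac{iX^2}{24}H_{MNP}\Gamma^{MNP}\Gamma_7-\frac{\Gamma^{MN}}{24X}(3B_{MN}+iF^i_{MN}\Gamma_7\mathsf T^i)\Big]\epsilon\,.
\end{split}
\end{equation}
We will use the integrability conditions of \eqref{KSE}, derived in \cite{AFRS} and recorded in appendix D of \cite{AFGRS}. When the Bianchi identities and the equations for $B$ and $A^i$ hold, they reduce to $\mathcal E_X\epsilon=0$ and $\mathcal E_{MN}\Gamma^N\epsilon=0$, where $\mathcal E_X$ and $\mathcal E_{MN}$ are the scalar and Einstein equations.

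Every solution uplifts to massive IIA \cite{CLP}. Up to a constant factor, the string frame metric is
\begin{equation}\label{uplift}
ds^2_{10}=\frac{\Delta^{1/2}}{X^{1/2}\sin^{1/3}\xi}\Big[ds_6^2+\frac49X^2\Big(d\xi^2+\frac{\cos^2\xi}{4\Delta X^3}\sum_i(\vartheta^i-A^i)^2\Big)\Big],
\end{equation}
where $\Delta=X\cos^2\xi+X^{-3}\sin^2\xi$ and $\vartheta^i$ are left-invariant forms on $S^3$.

\subsection{The General Ansatz}

We take $\AdS_3$ of unit radius and $M_3$ connected. Invariance under $\mathrm{SO}(2,2)$ requires $U$, $X$, $B$ and $A^i$ to be defined on $M_3$, so the Chern-Simons terms drop out of the field equations. With $\star$ the Hodge dual on $M_3$, we write
\begin{equation}\label{duals}
H=X^{-2}h\,\vol_3\,,\qquad B=X\star v\,,\qquad F^i=3X\star W^i\,.
\end{equation}
The equations for $B$ and $A^i$ become
\begin{equation}\label{formeoms}
d\lambda=\frac{e^{3U}}{X}\,v\,,\qquad D\Big(\frac{e^{3U}}{X}W^i\Big)=0\,,\qquad\text{where}\quad\lambda=\frac12e^{3U}X^2h\,.
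\end{equation}
On this Ansatz $\mathcal E_{MN}$ is block diagonal, its $\AdS_3$ block is proportional to the metric, and its other block is Riemannian. Hence $\mathcal E_{MN}\Gamma^N\epsilon=0$ forces $\mathcal E_{MN}=0$. A supersymmetric configuration is therefore a solution once \eqref{formeoms} and $H=dB$ hold.

Killing spinors are sums of terms $\psi\otimes\chi$, where $\psi$ is a Killing spinor of $\AdS_3$ with Killing constant $\mu/2$ and $\mu=\pm1$. If there are $n_\pm$ independent real $\chi$'s with $\mu=\pm1$, the solution has $\mathcal N=(n_+,n_-)$ supersymmetry and $2(n_++n_-)$ supercharges.

\section{BPS Flows with 2-form and $\mathrm{SU}(2)$ Vectors}

\subsection{The Killing Spinor Equations on $M_3$}

The eight real components of $\chi$ form two quaternions $\chi_\pm$. Frame rotations act on them from the left and $\mathrm{SU}(2)_R$ acts from the right. Let $\ii_a$ be the imaginary units and $e^a$ a dreibein. We set
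\[
e=e^a\ii_a\,,\qquad A=A^i\ii_i\,,\qquad W=W^i\ii_i=W_ae^a\,,\qquad \slashed v=v_a\ii_a\,,
\]
and define
\begin{equation}
y=e^UX\,,\qquad m=\mu e^{-U}\,,\qquad\kappa=m+\tfrac12h\,.
\end{equation}
In appendix \ref{app:gamma} we show that \eqref{KSE} is equivalent to
\begin{align}
&(\slashed\partial\ln y)\,\chi_\pm=(\kappa\pm X^{-3})\chi_\mp\,,\label{S}\\
&(4\slashed\partial\varphi\pm\slashed v)\chi_\pm+(\pm3Q-h)\chi_\mp\pm\ii_a\chi_\mp W_a=0\,,\label{Dil}\\
&d\hat\chi_\pm+\hat\omega\hat\chi_\pm+\tfrac12\hat\chi_\pm A=-\big(m\pm\tfrac32X\big)e\,\hat\chi_\mp\pm\tfrac12\big(v\hat\chi_\pm+\hat\chi_\mp W\big)\,.\label{G}
\end{align}
Here $\hat\chi=yX^{-3/2}\chi$, and $\hat\omega$ is the spin connection of the rescaled dreibein $\hat e=y^2X^{-3}e$. It acts on vectors as $\hat\nabla=d+[\hat\omega,\cdot\,]$. The system is invariant under
\begin{equation}\label{flip}
(\chi_+,\chi_-)\to(\chi_-,-\chi_+)\,,\qquad(\mu,B)\to(-\mu,-B)\,.
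\end{equation}
By \eqref{G} a Killing spinor vanishes nowhere, so applying \eqref{S} twice gives
\begin{equation}\label{norm}
|d\ln y|^2=X^{-6}-\kappa^2\,.
\end{equation}
The points near which either $dy\equiv0$ or $dy\ne0$ form an open dense subset of $M_3$. We consider the two cases in turn.

\subsection{Background with Constant $y$}\label{sec:const}

Using \eqref{flip} we may take $\kappa=X^{-3}$. Then \eqref{S} gives $\chi_-=0$, and we choose the gauge in which $\chi_+$ is real. Equation \eqref{G} gives $A=-2\hat\omega$ and $W=(3X-2m)e$. Equation \eqref{Dil} gives $v=-4d\varphi$ and $3Q+h=3(3X-2m)$.

Since $h=2X^{-3}-2m$ and $m=\mu X/y$, the last relation reads $X^{-4}=4\mu/y-6$. Thus $X$ is constant, so $B=0$ and $h=0$. This means $m=X^{-3}$, which fixes $\mu=1$ and $X^4=y=\frac12$. The gauge field is the spin connection and $F=-3X^2\star e$, so $M_3$ has constant curvature $-3X^2$. We obtain the $\mathcal N=(1,1)$ vacuum of \cite{NPST,Naka},
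\begin{equation}\label{H3}
ds^2_6=2^{-3/2}ds^2_{\AdS_3}+\tfrac{\sqrt2}{3}\,ds^2_{H^3}\,,\qquad X^4=\tfrac12\,,\qquad B=0\,.
\end{equation}

\subsection{Backgrounds with Running $y$}\label{sec:run}

By \eqref{norm} we can write $\kappa=X^{-3}C$ and $|d\ln y|=X^{-3}S$, with $C=\cos2\theta$, $S=\sin2\theta$ and $0<\theta<\frac\pi2$. Let $n$ be the unit vector along $\nabla y$ and $N$ the dual 1-form. Subscripts $n$ and $\perp$ denote the parts of an imaginary quaternion along and orthogonal to $n$.

Equation \eqref{S} says that $\chi_-=\tan\theta\,n\chi_+$. We fix the $\mathrm{SU}(2)_R$ gauge completely by
\begin{equation}
\hat\chi_+=\sqrt\rho\,\cos\theta\,,\qquad\hat\chi_-=\sqrt\rho\,\sin\theta\;n\,.
\end{equation}
This identifies the adjoint bundle with $TM_3$. Set $\Phi=Dn$ and $\delta=\hat\omega+\frac12A$, so that $\Phi=\hat\nabla n+2n\times\delta$.

The imaginary part of the upper equation in \eqref{G} and the $\perp$ part of the lower one are
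\[
\delta=\tan\theta\;n\times\big[(m+\tfrac32X)e+\tfrac12W\big],\qquad
\hat\nabla n+n\times\delta=\cot\theta\,\big[(\tfrac32X-m)e_\perp-\tfrac12W_\perp\big].
\]
The real part of the lower equation, $\delta_n=0$, follows from these. They are equivalent to
\begin{equation}\label{Gperp}
\delta_n=0\,,\qquad\hat\nabla n=3XS\,e_\perp+C\Phi\,,\qquad W_\perp=(3XC-2m)e_\perp-S\Phi\,.
\end{equation}
The two remaining components of \eqref{G} combine into
\begin{equation}\label{Gpar}
d(\rho C)=\rho\,(v+2mSN)\,,\qquad d(\rho S)=\rho\,\big[(3X-2mC)N-W_n\big]\,.
\end{equation}

For the dilatino equation we choose a frame with $n=\ii_3$, write $W=W_{ai}e^a\ii_i$, and let $I=1,2$. The components of \eqref{Dil} are $W_{12}=W_{21}$, which occurs twice, and
\begin{align*}
W_{I3}\pm W_{3I}&=(\cot\theta)^{\pm1}(4\partial_I\varphi\pm v_I)\,,\\
W_{11}+W_{22}\mp W_{33}&=h\mp3Q\mp(\cot\theta)^{\pm1}(4\partial_3\varphi\pm v_3)\,.
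\end{align*}
We eliminate $v$ and $W_n$ using \eqref{Gpar}. The three equations for $W_{a3}$ become $d\ln(\rho X^4/y^3)=0$, and we normalize $\rho=y^3/X^4=e^{3U}/X$. The others become
\begin{equation}\label{Dred}
W_{12}=W_{21}\,,\qquad W_{3I}=-2\partial_I\theta\,,\qquad W_{11}+W_{22}=2\partial_3\theta-CX^{-3}\,.
\end{equation}

These conditions simplify in the variables
\begin{equation}
\begin{gathered}
\tau=\tfrac12y^2\,,\qquad c=yC\,,\qquad Y=yS=\sqrt{y^2-c^2}\,,\qquad\sigma=\rho S\,,\\
q=c/Y\,,\qquad u=3c-2\mu\,,\qquad f=3Y/\sigma\,.
\end{gathered}
\end{equation}
Let $E=\hat e_\perp$ and $\gamma=E\cdot E$, a metric on the level sets $\Sigma_2$ of $y$. We use coordinates on $\Sigma_2$ that are constant along $n$, and a prime denotes $\partial_\tau$. The symbols $\nabla$, $*$, $\vol_\gamma$ and $K$ denote the connection, Hodge dual, area form and Gauss curvature of $\gamma$. Since $N=X^3d\tau/(yY)$ and $h=2(CX^{-3}-m)$, the fields are
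\begin{equation}\label{fields}
\begin{gathered}
ds_6^2=\frac{y^2}{X^2}ds^2_{\AdS_3}+X^6\Big(\frac{dy^2}{Y^2}+\frac{\gamma}{y^4}\Big)\,,\qquad X^4=\frac{y^2Y}{\sigma}\,,\\
B=\frac{X^5}{y^3}\star d\lambda\,,\qquad\lambda=\sigma q-\mu y^2\,.
\end{gathered}
\end{equation}
The formula for $B$ is the first equation in \eqref{Gpar}. It is also the 2-form equation in \eqref{formeoms}.

The last equations in \eqref{Gperp} and \eqref{Gpar} give
\begin{equation}\label{W}
\rho W=-\sigma\Psi-n\,\zeta\,,\qquad\Psi=\Phi-\frac u\sigma E\,,\qquad\zeta=d\sigma-(3Y+qu)\,d\tau\,.
\end{equation}
Conditions \eqref{Dred} then say that, for some symmetric tensor $P$ on $\Sigma_2$ with trace $T$,
\begin{equation}\label{Phi}
\Phi=PE-\nabla q\,d\tau\,,\qquad c'=Y\Big(T-\frac{2u}\sigma\Big)\,.
\end{equation}

The first two equations in \eqref{Gperp} express $\hat\nabla$ in terms of $D$. They hold exactly when the connection so defined is torsion free. Let $D_\perp$ be the projection of $D$ on $n^\perp$. The $\perp$ part of the torsion vanishes when
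\begin{equation}\label{structure}
D_\perp E=d\tau\wedge(fE+q\Phi)\,.
\end{equation}
The $n$ part vanishes when $d(y/Y)\wedge d\tau=C\,\Phi^I\wedge E^I$. This is automatic, because \eqref{Phi} gives $\Phi^I\wedge E^I=dq\wedge d\tau$.

It remains to require that $3X\star W$ be the curvature of $A$. The Gauss-Codazzi relations for $D$ are $n\times F=D_\perp\Phi$ and $F_n=\mathcal R-\Phi^1\wedge\Phi^2$, where $\mathcal R$ is the curvature of $D_\perp$. By \eqref{structure}, $\mathcal R$ restricts to $K\vol_\gamma$ on $\Sigma_2$. Dualizing \eqref{W} as in appendix \ref{app:flow}, we find
\begin{align}
D_\perp\Phi&=\frac3\sigma\,dc\wedge E-f\,d\tau\wedge\Psi\,,\label{Fperp}\\
F_n&=-\frac{3Y^3}{y^2\sigma^2}\,\zeta_\tau\,\vol_\gamma+\frac f\sigma\,d\tau\wedge*d\sigma\,,\label{Fn}
\end{align}
where $\zeta_\tau=\sigma'-3Y-qu$.

We now collect the $d\tau$ components of \eqref{structure} and \eqref{Fperp}, the second equation in \eqref{Phi}, and the $\vol_\gamma$ component of \eqref{Fn}. They form the closed system
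\begin{equation}\label{flow}
\boxed{\begin{aligned}
\gamma'&=\frac{6Y}{\sigma}\,\gamma+2qP\,, &
P'&=-\nabla\nabla q+qP^2+\frac{3Y}{\sigma}\Big(T-\frac u\sigma\Big)\gamma\,,\\
c'&=Y\Big(T-\frac{2u}{\sigma}\Big)\,, &
\sigma'&=3Y+qu-\frac{y^2\sigma^2}{3Y^3}\,(K-\det P)\,.
\end{aligned}}
\end{equation}
Here $P'$ is the derivative of $P_{ij}$ with lower indices, while the trace and determinant are taken with respect to $\gamma$. The tangential component of \eqref{Fperp} is the constraint
\begin{equation}\label{constraint}
\nabla^jP_{ij}-\nabla_iT+\frac3\sigma\nabla_ic=0\,.
\end{equation}

Conversely, take a solution of \eqref{flow} and \eqref{constraint} with $\sigma>0$ and $|c|<y$. Define a zweibein by $E'=fE+qPE$. Let $D_\perp$ be the Levi-Civita connection of $\gamma$ along $\Sigma_2$, with no $d\tau$ component in this frame, and define $Dn$ by \eqref{Phi}. This determines $A$. Appendix \ref{app:flow} shows that the remaining component of \eqref{Fn}, the Yang-Mills equation and $H=dB$ all follow. Every step above is reversible, so we have proved the following.

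\medskip
\emph{On an open dense set, every supersymmetric $\AdS_3$ solution of Romans' theory is locally either \eqref{H3}, or of the form \eqref{fields} with $(\gamma,P,c,\sigma)$ obeying \eqref{flow} and \eqref{constraint}. Conversely, all such data with $\sigma>0$ and $|c|<y$ define a supersymmetric solution of the full field equations.}
\medskip

The system is not overdetermined, since appendix \ref{app:flow} also shows that the flow preserves \eqref{constraint}. If the first derivatives of $\gamma$ and $c$ are added as unknowns, \eqref{flow} takes first-order Cauchy-Kovalevskaya form. Any analytic data obeying \eqref{constraint} on one slice therefore generate a unique local analytic solution. In conformal gauge, \eqref{constraint} is an inhomogeneous Cauchy-Riemann equation for the traceless part of $P$. The general analytic solution thus depends on a holomorphic quadratic differential and on four free functions of two variables: $c$, $\sigma$, $T$ and the conformal factor.

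\subsection{Backgrounds with $F^i=0$}\label{sec:flat}

If $W=0$, then \eqref{W} gives $\Psi=0$ and $\zeta=0$. By \eqref{Phi}, $c$ is constant and $P=u\gamma/\sigma$. Integrating $\zeta=0$ gives $\sigma=Y(Y^2+cu)+k$ with $k$ constant. The flow then requires $\gamma=\sigma^2\gamma_0$, where $\gamma_0$ is independent of $y$ and has constant curvature $u^2$. The remaining equations hold identically, and the general solution is
\begin{equation}\label{halfBPS}
\begin{gathered}
ds_6^2=\frac{y^2ds^2_{\AdS_3}+Y^2\gamma_0}{X^2}+\frac{X^6dy^2}{Y^2}\,,\qquad X^{-4}=\frac{Y^2+cu}{y^2}+\frac{k}{y^2Y}\,,\\
B=Y\,(u-cX^{-4})\,\vol_{\gamma_0}\,.
\end{gathered}
\end{equation}
The $\AdS_3\times S^2$ or $\AdS_3\times\mathbb R^2$ slicing assumed in earlier work is therefore forced by supersymmetry.

Comparing scalars and warp factors identifies the three $\AdS_3$ solutions of \cite{DP}. The charged domain wall has $c=0$. The $\AdS_3\times\mathbb R^2$ flow has $(c,k)=(2\mu/3,0)$, and the flow with two independent warp factors has $(c,k)=(-\mu/2,0)$.

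Let us follow \eqref{halfBPS} inwards from $y=\infty$. If $k\ne0$, either $\sigma$ reaches zero and $X\to\infty$, or $Y$ reaches zero and $X\to0$. If $k=0$, $c\ne0$ and $cu\le0$, then $X\to\infty$. If $k=c=0$, then $h=-2\mu/y$ diverges. The regular solutions are thus those with $k=0$ and $cu>0$, where the 2-sphere shrinks smoothly at $Y=0$. The family of \cite{FPS} must lie in this branch.

The boundary is $\AdS_3\times S^2$ with ratio of radii $1/|u|$, and it is conformally flat exactly when $|u|=1$. One root, $c=\mu/3$, has $cu<0$. The other, $c=\mu$, gives $X=1$ and $B=0$ at $k=0$. Hence \emph{the only regular solution with $F^i=0$ and conformally flat boundary is $\AdS_6$.}

\subsection{The Amount of Supersymmetry}\label{sec:susy}

We first show that $c\equiv0$ on an open set forces $F^i=0$ there. In this case $T=2u/\sigma$ with $u=-2\mu$, and the trace of the equation for $P$ gives $\sigma'=3y$. Hence $\sigma=y^3+k$, where $k$ is a function on $\Sigma_2$. Both $\gamma_0=\gamma/\sigma^2$ and the traceless part $P_0$ of $P$ are then independent of $y$. The equation for $\sigma$ reduces to $K=\det P$, which in terms of $\gamma_0$ reads
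\[
K_0-4-\sigma^{-1}\nabla_0^2k+\sigma^{-2}\big(|\nabla_0k|^2+\tfrac12|P_0|^2\big)=0\,.
\]
This holds for a range of $y$, so $k$ is constant and $P_0=0$. By \eqref{W}, $W=0$.

Now let $\chi$ be a Killing spinor in a simply connected region with $dy\neq0$. By \eqref{S}, any other one with the same $\mu$ is $\chi\Lambda$ for a quaternion-valued function $\Lambda$. Substituting it in \eqref{G} gives
\[
2D\Lambda=\tan\theta\;n\,[\Lambda,W]=\cot\theta\;n\,[\Lambda,W]\,.
\]
Therefore $c\,[\Lambda,W]=0$. By the previous paragraph and continuity, $[\Lambda,W]=0$ and $D\Lambda=0$ everywhere. Conversely, a parallel $\Lambda$ commutes with $W$, so $\chi\Lambda$ is a Killing spinor. Thus $n_\mu$ is the dimension of the commutant in $\mathbb H$ of the holonomy of $A$.

If both signs of $\mu$ occur, \eqref{norm} gives $h=0$, and then $B=0$ by \eqref{formeoms}. If $B=0$, the map \eqref{flip} gives $n_+=n_-$. Up to exchanging the two chiralities, the complete list is:
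\begin{center}
\begin{tabular}{c||c|c|c}
holonomy of $A$ & non-Abelian & $\mathrm U(1)$ & trivial\\\hline
$B\not\equiv0$ & $(1,0)$ & $(2,0)$ & $(4,0)$\\
$B\equiv0$ & $(1,1)$ & $(2,2)$ & $(4,4)$
\end{tabular}
\end{center}
In particular \eqref{halfBPS} contains every solution with $\mathcal N=(4,0)$, and the obstruction of section \ref{sec:flat} applies to all of them.

\subsection{Backgrounds with Compact $M_3$}

Suppose that $M_3$ is closed and all fields are smooth. We may assume it is oriented. Equation \eqref{formeoms} and $H=dB$ give
\[
d\big(X^2e^{-3U}\star d\lambda\big)=2X^{-4}e^{-3U}\lambda\,\vol_3\,.
\]
Multiplying by $\lambda$ and integrating shows that $\lambda=0$, so $B=0$.

The vectors cancel from the sum of the scalar equation and the $\AdS_3$ part of Einstein's equations, which reads
\[
\Box_6\ln y=6X^{-2}-X^{-6}-2e^{-2U}+\tfrac12h^2\,.
\]
At a critical point of $y$, \eqref{norm} gives $e^U=X^3$. There $y=X^4$ and $\Box_6\ln y=3X^{-6}(2y-1)$. Evaluating this at the extrema gives $\max y\le\frac12\le\min y$, so $y$ is constant. By section \ref{sec:const}, \emph{every smooth supersymmetric $\AdS_3$ vacuum with compact $M_3$ is a quotient of \eqref{H3}.}

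\section{Surface Defects within the $\mathcal N=2$ $\mathrm{SCFT}_5$}

We now use the vectors to evade the obstruction found above. Throughout this section $\mu=1$.

\subsection{The Monopole Flow}

We take $\gamma=r^2ds^2_{S^2}$ and $P=rw\,ds^2_{S^2}$, with $r,w,c,\sigma$ depending only on $y$. The constraint \eqref{constraint} is then trivial. Define
\begin{equation}
\begin{gathered}
Z=Y^2\,,\qquad\ell=\frac r\sigma\,,\qquad R=\frac rY\,,\qquad p=u\ell-w\,,\qquad G=\frac{1-w^2}3\,,\\
V=R+2cp\,,\qquad\nu=\ell(w-p)-\frac{cG}{Z}\,.
\end{gathered}
\end{equation}
Let a dot denote $d/d\eta$, where $d\eta=2\,d\tau/R$. With $y^2=Z+c^2$, the flow \eqref{flow} becomes
\begin{equation}\label{ODE}
\dot c=-p\,,\qquad\dot w=-\frac32\ell p\,,\qquad\dot Z=V\,,\qquad
\dot\ell=\frac{y^2G}{2Z^2}-\frac{c\ell p}{2Z}\,,\qquad\frac{\dot r}r=\frac32\ell+\frac{cw}{2Z}\,.
\end{equation}
Taking $Y$ as the radial coordinate and $n^i$ as the unit vector on $S^2$, the fields are
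\begin{equation}\label{monopole}
\begin{gathered}
ds_6^2=\frac1{X^2}\Big[y^2ds^2_{\AdS_3}+\ell^2\Big(\frac{y^2}{V^2}dY^2+Y^2ds^2_{S^2}\Big)\Big]\,,\qquad X^4=\frac{y^2\ell}R\,,\\
A^i=(1-w)\,\epsilon^{ijk}n^jdn^k\,,\qquad B=Y\big(\nu-c\ell^2X^{-4}\big)\vol_{S^2}\,.
\end{gathered}
\end{equation}
The expression for $B$ follows from \eqref{Bform}. The radial magnetic field is $F_n=(1-w^2)\vol_{S^2}$, and $w=0$ is the Wu-Yang value.

Our global control comes from four identities, each obtained by differentiating with \eqref{ODE}:
\begin{gather}
\frac{d(\sigma p)}{d\eta}=\frac{\sigma y^2wG}{2\ell Z^2}\,,\qquad\qquad
\dot\nu=\frac{cRG}{Z^2}-\frac{cp}{Z}\,\nu\,,\label{id1}\\
\frac d{d\eta}\frac wu=\frac{3p(w-p)}{2u^2}\,,\qquad\qquad\frac d{d\eta}\frac{w^2}u=-\frac{3wp^2}{u^2}\,.\label{id2}
\end{gather}

\subsection{The Smooth Core}

Near the origin we use $Z$ as the independent variable and write $G=Z\bar G$, so that $w=\sqrt{1-3Z\bar G}$. Then
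\begin{equation}\label{BB}
\begin{aligned}
Z\partial_Zc&=-\frac{Zp}V\,,&\qquad Z\partial_Z\ell&=\frac{y^2\bar G-c\ell p}{2V}\,,\\
Z\partial_Z\bar G&=-\bar G+\frac{w\ell p}V\,,& Z\partial_ZR&=\frac{R\,(3\ell Z+cw-V)}{2V}\,.
\end{aligned}
\end{equation}
At $Z=0$ the right-hand sides vanish on the two-parameter family
\begin{equation}\label{initial}
c_0=\frac{u_0+2}3\,,\qquad\ell_0=\frac{1+p_0}{u_0}\,,\qquad\bar G_0=\frac{\ell_0p_0}{c_0}\,,\qquad R_0=c_0(1-2p_0)\,,
\end{equation}
on which $V=c_0$. We take $u_0>0$ and $0\le p_0\le\frac12$.

The Jacobian of the right-hand sides has two zero eigenvalues along this family. On the transverse variables $(V-c,\ c\bar G-\ell p)$ it acts as
\[
\begin{pmatrix}p_0-\frac12&c_0u_0\\[1mm]-\ell_0p_0/c_0&-p_0-\frac32\end{pmatrix},
\]
with eigenvalues $-\frac12$ and $-\frac32$. No eigenvalue is a positive integer. The Briot-Bouquet theorem \cite{IKSY} then gives a unique solution analytic at $Z=0$ with data \eqref{initial}. It depends analytically on $(u_0,p_0)$, with a locally uniform radius of convergence.

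For $p_0<\frac12$ we have $R_0>0$, so $X$ is finite and positive at the origin. Moreover $y^2/V^2-1$, $1-w$ and $\nu-c\ell^2X^{-4}$ all vanish at $Z=0$. Hence the fields \eqref{monopole} are analytic in the Cartesian coordinates $x^i=Yn^i$. The Killing spinor is parallel for a smooth connection, so it also extends across the origin.

At $p_0=0$ the solution is \eqref{halfBPS} with $k=0$. It has $w\equiv1$ and $\ell\equiv1/u_0$.

\subsection{From the Core to the Boundary}

Let $0<p_0<\frac12$. Since $\bar G_0>0$ and $\nu_0=\ell_0(1-2p_0)>0$, for small $Z>0$ the solution lies in the region
\begin{equation}\label{region}
Z,\ r,\ \ell,\ p,\ \nu>0\,,\qquad0<w<1\,.
\end{equation}
We set $\eta=0$ at a small value $Z_1$ and show that the solution never leaves this region.

In \eqref{region} we have $u\ell=w+p>0$, so $c>\frac23$. Then $\nu>0$ implies $p<w$. By \eqref{ODE} and \eqref{id1}, $c$ and $w$ decrease, while $Z$, $r$ and $\sigma p$ increase. By \eqref{id2}, $w/u$ increases and $w^2/u$ decreases. This gives
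\begin{equation}\label{ellbounds}
\frac1{u_0}\le\frac wu<\ell<\frac{2w}u\le\frac2{u_0w}\,.
\end{equation}
The second identity in \eqref{id1} gives $\dot\nu\ge c\dot c\,\nu/Z_1$, so
\begin{equation}
\ell w\ge\nu\ge\nu(Z_1)\,e^{-c_0^2/2Z_1}>0\,.
\end{equation}

Next, $\dot\ell\le y^2/6Z^2$ is bounded. On any finite $\eta$-interval $\ell$ is therefore bounded above, and by \eqref{ODE} so are $r$ and $Z$. It follows that $w\ge\nu/\ell$ and $p=(\sigma p)\ell/r$ stay away from zero. The solution remains in a compact subset of \eqref{region} on that interval, so it exists for all $\eta>0$.

We now find its asymptotics. From $\dot r/r\ge3/(2u_0)$ and $d(Y^3)/d\eta\ge\frac32r$ we get $1/Z=O(e^{-\eta/u_0})$. Hence $\ell$ is bounded and $\dot\ell=O(1/Z)$. Integrating the first identity in \eqref{id1} gives $p=O(e^{-\eta/u_0})$.

These estimates are locally uniform in $(u_0,p_0)$, including at $p_0=0$. Thus $\ell$, $w$ and $u$ have limits that depend continuously on $(u_0,p_0)\in(0,\infty)\times[0,\frac12)$. The bounds above give
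\begin{equation}\label{limits}
0<w_\infty\le1\,,\qquad u_\infty=\frac{w_\infty}{\ell_\infty}\,,\qquad\ell_\infty w_\infty\le\frac1{u_0}\le\ell_\infty\,.
\end{equation}

Finally, the ratio $j=Y^3/r$ obeys
\[
\frac{dj}{d\eta}=\frac32-j\Big[\frac32\ell+\frac{c\,(w-6p)}{2Z}\Big]\,,
\]
so $j\to1/\ell_\infty$. Then $r$ grows as $e^{3\ell_\infty\eta/2}$ and $Z$ as $e^{\ell_\infty\eta}$. Integrating the same equations again shows that $\ell,p,w,c$ and $j$ approach their limits up to $O(1/Z)$. Since $X^4=y^2\ell j/Z$ and $R=Z/j$, we obtain $X\to1$ and
\begin{equation}
ds_6^2=\frac{dY^2}{Y^2}+Y^2\big(ds^2_{\AdS_3}+\ell_\infty^2\,ds^2_{S^2}\big)\,,
\end{equation}
with relative corrections $O(Y^{-2})$. Every core with $0\le p_0<\frac12$ therefore extends to a smooth, asymptotically locally $\AdS_6$ solution on $\AdS_3\times\mathbb R^3$.

\subsection{Prescribing the Boundary Data}

We first show that $w_\infty\to0$ as $p_0\to\frac12$, uniformly for $u_0$ in a compact subset of $(0,\infty)$. Otherwise there is a sequence of solutions with $p_0\to\frac12$, $u_0$ convergent and $w_\infty$ bounded away from zero. By \eqref{ellbounds}, $\ell$ is bounded uniformly along this sequence, and hence so is $\dot r/r$ for $\eta\ge0$.

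The limiting local solution has $R\equiv0$, by the last equation in \eqref{BB}, and it has $\bar G_0>0$. At a fixed small $Z_1$ we thus have $R\to0$ and $G\ge G_1>0$ along the sequence. It follows that $R\to0$ uniformly on any fixed interval $[0,\eta_*]$. Because $d(y^2)/d\eta=R$, we eventually have $y^2\le c_0^2+1$ on that interval.

Now integrate the equation for $\ell$, using $y^2/Z^2\ge1/y^2$, $G\ge G_1$ and $\int\ell p\,d\eta\le\frac23$. The result is
\[
2\ell(\eta_*)\ge\frac{G_1\,\eta_*}{c_0^2+1}-\frac{2c_0}{3Z_1}\,.
\]
For large $\eta_*$ this contradicts the uniform bound on $\ell$.

Given $\ell_*>0$ and $0<w_*<1$, consider the continuous functions
\[
f_1=\min\Big\{\ell_\infty,\frac1{u_0w_*}\Big\}-\ell_*\,,\qquad f_2=w_\infty-w_*
\]
on the rectangle $1/\ell_*\le u_0\le1/(\ell_*w_*)$, $0\le p_0\le p_+$. By \eqref{limits}, $f_1\ge0$ on the side $u_0=1/\ell_*$, and clearly $f_1\le0$ on the opposite side. We have $f_2>0$ at $p_0=0$, and $f_2<0$ at $p_0=p_+$ if $p_+$ is close enough to $\frac12$.

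The Poincar\'e-Miranda theorem \cite{Miranda} states that continuous functions with these signs have a common zero. At that zero $w_\infty=w_*$, so \eqref{limits} gives $\ell_\infty\le1/(u_0w_*)$. Then $f_1=0$ means $\ell_\infty=\ell_*$. Including the case $p_0=0$, we have proved the following.

\medskip
\emph{For every $\ell_\infty>0$ and every $w_\infty\in(0,1]$, Romans' theory has a smooth supersymmetric solution on $\AdS_3\times\mathbb R^3$ that is asymptotically locally $\AdS_6$. Its boundary metric is $ds^2_{\AdS_3}+\ell_\infty^2ds^2_{S^2}$ and its boundary gauge field is $A^i=(1-w_\infty)\epsilon^{ijk}n^jdn^k$.}
\medskip

The regular half-BPS solutions connected to the vacuum are the edge $w_\infty=1$ of this region.

\subsection{Defects in Flat Space}

Set $\ell_\infty=1$, so that $c_\infty=(2+w_\infty)/3$. Write $ds^2_{\AdS_3}=\varrho^{-2}(ds^2_{\mathbb R^{1,1}}+d\varrho^2)$. The boundary metric is then conformal to
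\[
ds^2_{\mathbb R^{1,1}}+d\varrho^2+\varrho^2ds^2_{S^2}\,.
\]
This is flat space with the defect at $\varrho=0$ and no conical singularity. The associated Fefferman-Graham coordinate is $z\simeq\varrho/Y$.

The equation for $\sigma$ in \eqref{flow} gives $X^{-4}=1+[2c_\infty(c_\infty-1)-G_\infty]Y^{-2}+O(Y^{-3})$. Together with \eqref{monopole}, this yields
\begin{equation}\label{sources}
\begin{gathered}
X=1+\frac{(1-w_\infty)(7+5w_\infty)}{36}\,\frac{z^2}{\varrho^2}+O(z^3)\,,\\
B\simeq-\frac23(1-w_\infty)\,\frac\varrho z\,\vol_{S^2}\,,\qquad F_n\to(1-w_\infty^2)\,\vol_{S^2}\,.
\end{gathered}
\end{equation}
The dimension-three scalar operator thus has a coupling proportional to $\varrho^{-2}$, the profile proposed in \cite{DP}. It is accompanied by a source for the 2-form operator and by an R-symmetry monopole. All three strengths are fixed by the single parameter $w_\infty$.

For $w_\infty<1$ the holonomy is non-Abelian and $B\ne0$. By section \ref{sec:susy}, the supersymmetry is exactly $\mathcal N=(1,0)$. As a check, at first order in $\varepsilon=1-w_\infty$ the system \eqref{ODE} is solved by
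\begin{equation}
w=1-\varepsilon\frac{Y^2}{y^2}\,,\qquad c=1-\frac\varepsilon3+\frac{2\varepsilon}{3y^2}\,,\qquad\ell=1-\frac\varepsilon{3y^2}\,,\qquad X=1+\frac\varepsilon{3y^2}\,.
\end{equation}
This agrees with both \eqref{initial} and \eqref{sources}.

Since $X$ is bounded above and below, the uplift \eqref{uplift} is singular only at $\xi=0$, where the vacuum already has its O8/D8 source. The same solutions also embed in the type IIB $\AdS_6$ vacua through the truncations of \cite{HLM,MSV}. We have not shown that the solution with given boundary data is unique, and we have not identified a brane intersection or a two-dimensional field theory realizing these defects.

\appendix

\section{Reduction of the Supersymmetry Variations}\label{app:gamma}

Let $\mathsf g_\alpha$ be gamma matrices on $\AdS_3$, with $\nabla_\alpha\psi=\frac\mu2\mathsf g_\alpha\psi$. Let $\mathsf g_a$ and $\mathsf s_k$ be two sets of Pauli matrices. We take
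\[
\Gamma_\alpha=\mathsf g_\alpha\otimes1\otimes\mathsf s_1\,,\qquad\Gamma_a=1\otimes\mathsf g_a\otimes\mathsf s_2\,,\qquad\Gamma_7=1\otimes1\otimes\mathsf s_3\,.
\]
We choose a basis in which, acting on $(\chi_+,\chi_-)$,
\[
\mathsf s_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\mathsf s_3=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\mathsf J\equiv i\mathsf s_1=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
We identify $-i\mathsf g_a$ with left multiplication by $\ii_a$, and $i\mathsf T^i$ with right multiplication by $\ii_i$. The required contractions are
\begin{gather*}
B_{ab}\Gamma^{ab}=-2X\slashed v\,,\qquad X^2H_{abc}\Gamma^{abc}=6ih\,\mathsf s_2\,,\\
B_{bc}(\Gamma_a{}^{bc}-6\delta_a^b\Gamma^c)=iX(8v_a+6\,\ii_a\slashed v)\,\mathsf s_2\,.
\end{gather*}
Those for $F^i$ follow by replacing $v$ with $3W^i$.

Write $\mathcal W\chi=\ii_a\chi W_a$ and $\Pi=3X+X^{-3}$. The external gravitino, dilatino and internal gravitino equations become
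\begin{align}
&\big[4\slashed\partial U\,\mathsf s_2-(4m+h)\mathsf J-\Pi\,\mathsf s_3-\slashed v-\mathcal W\mathsf s_3\big]\chi=0\,,\label{A1}\\
&\big[4\slashed\partial\varphi\,\mathsf s_2-h\mathsf J+3Q\,\mathsf s_3+\slashed v+\mathcal W\mathsf s_3\big]\chi=0\,,\label{A2}\\
&8D\chi=e\big[-\Pi\,\mathsf J+h\,\mathsf s_3+3(\slashed v\,\mathsf s_2+\mathcal W\mathsf J)\big]\chi+4\big(v\,\mathsf s_2\chi+\mathsf J\chi W\big)\,.\label{A3}
\end{align}
These equations are real, so it suffices to consider $\chi\in\mathbb H^2$.

Multiplying \eqref{A2} by $\mathsf s_2$ gives \eqref{Dil}, and multiplying the sum of \eqref{A1} and \eqref{A2} by $\mathsf s_2$ gives \eqref{S}. We use the first of these to remove $\slashed v\,\mathsf s_2+\mathcal W\mathsf J$ from \eqref{A3}, and the second to remove $h$. The result is
\[
D\chi=e\big[\slashed\partial(U-\tfrac12\varphi)-\tfrac32X\mathsf J-m\,\mathsf s_3\big]\chi+\tfrac12\big(v\,\mathsf s_2\chi+\mathsf J\chi W\big)\,.
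\]
Under $\hat e=e^\Omega e$, the spinor derivative changes by $-\frac12(e\,\slashed\partial\Omega+d\Omega)$. Taking $\Omega=2U-\varphi$ and $\hat\chi=e^{\Omega/2}\chi$ gives \eqref{G}.

\section{Consistency of the Flow}\label{app:flow}

We identify $n^\perp$ with $\mathbb C$, so that $n\times$ is multiplication by $i$ and $D_\perp^2=-i\mathcal R$. For a 1-form $\alpha$ tangent to $\Sigma_2$ and a symmetric tensor $P$,
\begin{equation}\label{2d}
\alpha\wedge E=i(\alpha_1+i\alpha_2)\vol_\gamma\,,\qquad*\alpha\wedge E=i\alpha\wedge E\,,\qquad i*(PE)=TE-PE\,.
\end{equation}
The metric \eqref{fields} gives
\begin{equation}\label{hodge}
\frac X\rho\star d\tau=\frac{Y^3}{y^2\sigma^2}\vol_\gamma\,,\qquad\frac X\rho\star\alpha=-\frac Y{\sigma^2}\,d\tau\wedge*\alpha\,.
\end{equation}
We also use $dq=(y^2dc-c\,d\tau)/Y^3$ and $dY=d\tau/Y-q\,dc$. Applying these relations to \eqref{W} and \eqref{Phi} gives \eqref{Fperp} and \eqref{Fn}.

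\paragraph{The constraint.} Assume only \eqref{flow}. Let $\mathcal C$ be the left side of \eqref{Fperp} minus its right side. It is proportional to $\vol_\gamma$ and vanishes exactly when \eqref{constraint} holds.

Apply $D_\perp$ to \eqref{structure}. Along $\Sigma_2$ we have $df=-(3q\,dc+f\,d\sigma)/\sigma$, and \eqref{Phi} gives $i\Phi^1\wedge\Phi^2\wedge E=d\tau\wedge dq\wedge\Phi$. We obtain
\[
iF_n\wedge E=d\tau\wedge\Big(-\frac f\sigma\,d\sigma\wedge E+q\,\mathcal C\Big)\,.
\]
By \eqref{2d}, this is the $d\tau$ component of \eqref{Fn}, up to a term linear in $\mathcal C$.

Next apply $D_\perp$ to the right side of \eqref{Fperp}. Along $\Sigma_2$ we have $D_\perp\Psi=\mathcal C+u\sigma^{-2}d\sigma\wedge E$, so the result is
\[
d\tau\wedge\Big[-\frac{3\zeta_\tau}{\sigma^2}\,dc\wedge E+\frac f\sigma\,d\sigma\wedge(TE-\Phi)+f\,\mathcal C\Big]\,.
\]
On the left side we get $D_\perp^2\Phi=-iF_n\wedge\Phi$. By \eqref{Fn} and \eqref{2d}, this reproduces the first two terms, up to a term linear in $\mathcal C$. Hence $\mathcal C$ obeys a homogeneous linear ODE in $\tau$. If it vanishes on one slice, it vanishes on all of them, and \eqref{Fn} holds in full.

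\paragraph{The Yang-Mills equation.} Equation \eqref{W} can be written as
\[
\rho W=-D(\sigma n)+uE+n(3Y+qu)\,d\tau\,.
\]
Using $D^2n=D_\perp\Phi$ and $DE=D_\perp E-n\,dq\wedge d\tau$, we find
\begin{align*}
[D(\rho W)]_\perp&=-\sigma D_\perp\Phi+3\,dc\wedge E+uD_\perp E-(3Y+qu)\,d\tau\wedge\Phi\,,\\
[D(\rho W)]_n&=\big[d(3Y+qu)-u\,dq\big]\wedge d\tau\,.
\end{align*}
The first line vanishes by \eqref{structure} and \eqref{Fperp}. The second vanishes identically.

\paragraph{The Bianchi identity.} Write $\langle a,b\rangle=a^1\wedge b^2-a^2\wedge b^1$. We have $d\lambda=q\zeta+\sigma dq+uy^2Y^{-2}d\tau$, so \eqref{hodge} gives
\begin{equation}\label{Bform}
B=-\frac q3F_n+\frac Y\sigma\langle E,\Phi\rangle-\beta\,\vol_\gamma\,,\qquad\beta=\frac{uY}{\sigma^2}+\frac c{\sigma y^2}\,.
\end{equation}
Let $\mathcal V=d\tau\wedge\vol_\gamma$ and let $g$ be any function. Equations \eqref{Phi}--\eqref{Fperp} give
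\begin{align*}
dg\wedge\langle E,\Phi\rangle&=(Tg'+\nabla q\cdot\nabla g)\,\mathcal V\,,\qquad\qquad d\vol_\gamma=(2f+qT)\,\mathcal V\,,\\
d\langle E,\Phi\rangle&=(fT+2q\det P+3c'/\sigma)\,\mathcal V\,,\\
dF_n=\langle\Phi,D_\perp\Phi\rangle&=-\frac3\sigma\,dc\wedge\langle E,\Phi\rangle+f\Big(2\det P-\frac{uT}\sigma\Big)\mathcal V\,.
\end{align*}
In $dB$ the terms containing $\det P$, $Tc'$ and tangential gradients cancel in pairs. What remains is
\[
\sigma^2dB=\Big[\Big(c'-\frac c{y^2}\Big)\zeta_\tau+T\Big(cu+\frac\sigma Y-Y\sigma'+3Y^2\Big)+3Yc'-\sigma^2\big(\beta'+(2f+qT)\beta\big)\Big]\mathcal V\,.
\]
The coefficient of $\sigma'$ is $c'-YT+2uY/\sigma$, which vanishes by \eqref{Phi}. Using the same relation in the other terms leaves $2\sigma c/y^4-2\mu Y/y^2$. Therefore
\[
dB=\frac{2Y\lambda}{\sigma^2y^4}\,\mathcal V=X^{-2}h\,\vol_3=H\,.
\]

\end{document}
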